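\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Pointed Hopf domains of GK-dimension two]
{Pointed Hopf domains of Gelfand-Kirillov dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pointed Hopf algebra domains of Gelfand-Kirillov
dimension two over an algebraically closed field of characteristic
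zero, including those that satisfy a polynomial identity. This proves
a conjecture of Wang, Zhang and Zhuang. More generally, we classify
the pointed Hopf domains of finite Gelfand-Kirillov dimension whose
dimension exceeds that of the coradical by less than two. All of them
are generated by grouplike and skew primitive elements. The main step
is to show that a certain comodule algebra of linear growth is
commutative.
\end{abstract}

\subjclass[2020]{Primary 16T05, 16P90; Secondary 16S36, 16T15}

\keywords{Hopf algebra, Gelfand-Kirillov dimension, pointed Hopf
algebra, skew primitive element, comodule algebra, Ore extension}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The classification of Hopf algebra domains (Hopf domains, for short)
of Gelfand-Kirillov dimension (GK-dimension) two was begun by
Goodearl and Zhang. They found all such algebras $H$ with
$\Ext^1_H(k,k)\neq 0$, first in the finitely generated case
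\cite{GZ1} and then in general \cite{GZ2}. Wang, Zhang and Zhuang
\cite{WZZ2} constructed a further family, for which this $\Ext$-group
vanishes, and conjectured that it supplies all the pointed examples
missing from the list in \cite{GZ1}. In \cite[Theorem 0.1]{WZZ3} they
used primitive cohomology to settle the case in which $H$ satisfies no
polynomial identity. The polynomial identity case, which contains
their new family, was left open; see the survey
\cite[Section 2]{BZ}.

In this paper the base field $k$ is algebraically closed of
characteristic zero, and \emph{affine} means finitely generated as a
$k$-algebra. Our first result removes the hypothesis ``not PI'' from
\cite[Theorem 0.1]{WZZ3} and proves the conjecture.

\begin{theorem}
\label{thm0.1}
An affine pointed Hopf domain $H$ with $1<\GKdim H<3$ is isomorphic to
one of the following.
\begin{enumerate}
\item[(1)]
The group algebra of $\ZZ^2$ or of the nontrivial semidirect product
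$\ZZ\rtimes\ZZ$.
\item[(2)]
The enveloping algebra of a $2$-dimensional Lie algebra.
\item[(3)]
The algebra $A(n,q)$ of \cite{GZ1}, with $n\geq 0$.
\item[(4)]
The algebra $B(n,p_0,\dots,p_s,q)$ of \cite{GZ1}.
\item[(5)]
The algebra $C(n)$ of \cite{GZ1}, with $n\geq 2$.
\item[(6)]
The algebra $B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ of \cite{WZZ2}, with
the $\alpha_i$ not all equal.
\end{enumerate}
In particular, $H$ is generated by grouplike and skew primitive
elements.
\end{theorem}

The algebras in (3)--(6) are recalled in Example \ref{ex2.4}, and
Theorem \ref{thm5.1} covers the non-affine case. The closest earlier
result is \cite[Corollary 0.2]{WZZ2}, which reaches the same list
under two further assumptions. One is that $H$ is generated by
grouplike and skew primitive elements. The other is that $H$ has no
Hopf subalgebra $A(1,q)$ with $q$ a root of unity of order $5$ or $7$.

Theorem \ref{thm0.1} comes from a classification in which the
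GK-dimension may be arbitrarily large and the group of grouplike
elements need not be abelian.

\begin{theorem}
\label{thm0.2}
Let $H$ be a pointed Hopf domain with group of grouplike elements $G$,
and suppose that
\begin{equation}
\label{E0.2.1}\tag{E0.2.1}
\GKdim H<\GKdim kG+2<\infty.
\end{equation}
Then $H$ is isomorphic to one of the following.
\begin{enumerate}
\item[(1)]
The group algebra $kG$.
\item[(2)]
$A_G(e,\chi)$ of Example \ref{ex2.1}, with $\chi(e)$ not a root of
unity.
\item[(3)]
$C_G(e,\chi,\tau)$ of Example \ref{ex2.1}.
\item[(4)]
$B_G(\DD)$ of Example \ref{ex2.2}.
\end{enumerate}
Conversely, if $G$ is torsionfree and $\GKdim kG<\infty$, then the
algebras in {\rm(2)--(4)} are pointed Hopf domains of GK-dimension
$\GKdim kG+1$.
\end{theorem}

The case in which $G$ is abelian and $H$ does not contain $A(1,1)$ is
\cite[Theorem 7.1]{WZZ3}. The second of these conditions excludes the
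whole of family (4). Isomorphisms within that family are determined in
Proposition \ref{pro5.2}.

\begin{corollary}
\label{cor0.3}
Let $H$ be a pointed Hopf domain of finite GK-dimension with group of
grouplike elements $G$.
\begin{enumerate}
\item[(1)]
The difference $\GKdim H-\GKdim kG$ is $0$, $1$, or at least $2$.
\item[(2)]
If this difference is less than $2$, then $H$ is affine if and only if
it is noetherian, if and only if $G$ is finitely generated.
\end{enumerate}
\end{corollary}

The gap between $0$ and $1$ was known \cite[Lemma 1.6]{WZZ2}. The gap
between $1$ and $2$ extends \cite[Corollary 7.3]{WZZ3}.

Here is the idea of the proof. Growth estimates reduce
Theorem \ref{thm0.2} to the case in which $G=\langle x\rangle$ is
infinite cyclic and the weights of the nontrivial skew primitive
elements are positive powers of $x$. Then $H$ has a subalgebra $H^+$
in which one can set $x=0$. The result is a comodule algebra $E$ of
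GK-dimension at most one, which we call the \emph{boundary algebra}.
As a comodule it is the injective hull of $k$, so it also records any
generators of $H$ that are not skew primitive. It is not clear at the
outset that $E$ is a domain, or even that it has a one-dimensional
module. We build $E$ from a chain of quotients of Ore extensions, and
at each step we obtain a one-dimensional module from a zero of a
rational function on a curve. This forces $E$ to be commutative, and
the structure of $H$ follows. No classification of Nichols algebras is
used.

Several ingredients come from earlier work. The use of Tsen's theorem
in this subject is taken from \cite{GZ1}, and the substitution
$y\mapsto y+\gamma g$ from \cite[Lemma 2.3]{WZZ2}. Lemmas \ref{lem1.2}
and \ref{lem1.3}(1,2) are variants of results in \cite{WZZ1, Zh}.
Lemma \ref{lem3.3}(5) is a standard Hopf module argument; compare
\cite{Ma}. The algebra $E$ resembles the cleft objects used for
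liftings in \cite{AAGMV}. Curves appear as coideal subalgebras of
pointed Hopf algebras in \cite{KT, BT}, and coideal subalgebras of
connected Hopf algebras are studied through Ore extensions in
\cite{Zho}.

Pointedness is assumed in all our results. We do not decide whether
every Hopf domain of GK-dimension two is pointed.

\section{Weights of skew primitive elements}
\label{sec1}

We refer to \cite{Mo} for Hopf algebras, to \cite{Gre} for injective
comodules and to \cite{KL} for GK-dimension. Results of
\cite{GZ2, WZZ1, WZZ2, WZZ3} are numbered as in the arXiv versions.
The following known facts will be used.

\begin{enumerate}
\item[(F1)]
If $G$ is a group with $d=\GKdim kG<\infty$, then its finitely
generated subgroups are nilpotent-by-finite and $d$ is an integer.
Moreover there are a finite set $1\in W\subseteq G$ and $c>0$ such
that $|W^n|\geq cn^d$ for all $n\geq 1$. See \cite{Gr} and
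\cite[Theorem 11.14]{KL}.
\item[(F2)]
If $\mathfrak a$ is a nonzero ideal of a domain $A$, then
$\GKdim A/\mathfrak a\leq \GKdim A-1$ \cite[Proposition 3.15]{KL}.
\item[(F3)]
If $\GKdim A<2$ and $L\subseteq A$ is a finite dimensional subspace,
then $\dim L^n$ is bounded by a linear function of $n$. This is
Bergman's gap theorem \cite[Lemma 2.4 and Theorem 2.5]{KL}.
\item[(F4)]
A domain over $k$ of GK-dimension at most one is commutative
\cite[Lemma 4.5]{GZ1}.
\item[(F5)]
A connected Hopf domain of GK-dimension less than three is the
enveloping algebra of a Lie algebra of dimension at most two
\cite[Theorem 1.9]{WZZ2}.
\end{enumerate}

In this section $H$ is a pointed Hopf algebra and $G=G(H)$ is its
group of grouplike elements. For $g\in G$ put
$$P_g=\{y\in H\mid \Delta(y)=y\otimes 1+g\otimes y\},\qquad
V_g=P_g/k(g-1),\qquad V=\bigoplus_{g\in G}V_g.$$
Thus $V_g$ is the primitive cohomology group $\mathfrak P^1_{g,1}(H)$
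of \cite{WZZ3}. An element of $P_g$ is \emph{trivial} if it lies in
$P_g\cap kG=k(g-1)$. We call $g$ a \emph{weight} of $H$ if
$V_g\neq 0$. Conjugation $y\mapsto hyh^{-1}$ induces an action of $G$
on $V$, with $h\cdot V_g=V_{hgh^{-1}}$. A nonzero $v\in V_g$ has
\emph{infinite height} if $g\cdot v=qv$, where $q$ is $1$ or is not a
root of unity. We write $[n]_q=1+q+\cdots+q^{n-1}$. Recall that if
$ba=qab$ and $q$ has finite order $p$, then $(a+b)^p=a^p+b^p$.

Comodules are left $H$-comodules, with coaction written $\rho$. The
simple ones are the $kg$ for $g\in G$. A \emph{composition factor}
means a simple subquotient.

\begin{lemma}
\label{lem1.1}
Let $I\subseteq H$ be any injective subcomodule with socle $k1$.
\begin{enumerate}
\item[(1)]
$H=\bigoplus_{g\in G}gI$.
\item[(2)]
If $kg$ is a composition factor of $I/k1$, then $g$ is a nonempty
product of weights.
\item[(3)]
Let $C$ be a subcoalgebra of $H$. Then $G(C^n)=G(C)^n$. If $N$ is a
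subgroup of $G$ containing $G(C)$, then the algebra generated by $C$
and $N$ is a Hopf subalgebra whose group of grouplikes is $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The comodule $gI\cong kg\otimes I$ is injective with socle $kg$.
So the sum of the $gI$ is direct and injective. It contains the socle
of $H$, hence equals $H$.

(2) Suppose $kb$ occurs in a layer of the socle series of $I$ other
than the first. Then $I$ has a nonsplit subquotient of length two with
top $kb$ and with socle $ka$ occurring in the preceding layer. In a
suitable basis,
$$\rho(m_1)=a\otimes m_1,\qquad \rho(m_2)=b\otimes m_2+c\otimes m_1.$$
Coassociativity gives $\Delta(c)=b\otimes c+c\otimes a$, and
$c\notin k(b-a)$ because the extension does not split. Hence $a^{-1}b$
is a weight, and induction finishes the proof.

(3) The coalgebra $C^n$ is a quotient of $C^{\otimes n}$, so the first
assertion follows from \cite[5.1.10 and 5.3.5]{Mo}. It shows that $C$
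and $N$ generate a pointed subbialgebra with grouplikes $N$. Since $N$
is a group, this bialgebra has an antipode \cite[5.2.10]{Mo}.
\end{proof}

\begin{lemma}
\label{lem1.2}
Let $y_i\in P_{g_i}$, for $1\leq i\leq r$, have linearly independent
classes $v_i\in V$. Consider the monomials
$y_1^{a_1}\cdots y_r^{a_r}$, where $a_i\geq 0$ is arbitrary if $v_i$
has infinite height, and $a_i\in\{0,1\}$ otherwise. These monomials
are left linearly independent over $kG$.
\end{lemma}

\begin{proof}
For the coradical filtration we have $\gr H=R\# kG$, where
$R=\bigoplus_n R(n)$ is a graded Hopf algebra in the category of
Yetter-Drinfeld modules over $G$ and $R(1)=V$; see \cite{AS}. It is
enough to show that the corresponding monomials in the $v_i$ are
linearly independent in $R$.

Choose a linear form $\ell$ on $V$ with $\ell(v_r)=1$ that vanishes on
$v_1,\dots,v_{r-1}$ and on $V_g$ for all $g\neq g_r$. Extend it by
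zero to the other degrees of $R$. The map
$\partial=(1\otimes\ell)\Delta_R$ satisfies
$$\partial(ab)=a\,\partial(b)+\partial(a)(g_r\cdot b).$$
Let $b$ lie in the subalgebra generated by $v_1,\dots,v_{r-1}$. Then
$\partial(b)=0$ and $\partial(bv_r)=b$. If $v_r$ has infinite height,
with $g_r\cdot v_r=qv_r$, then $\partial(bv_r^a)=[a]_q\,bv_r^{a-1}$
and $[a]_q\neq 0$ for all $a\geq 1$. Given a linear relation, apply
$\partial^a$, where $a$ is the largest exponent of $v_r$ that occurs,
and use induction on $r$.
\end{proof}

\begin{lemma}
\label{lem1.3}
Suppose $\GKdim H<\infty$, and let $d=\GKdim kG$.
\begin{enumerate}
\item[(1)]
Every finitely generated subgroup of $G$ acts locally finitely on $V$.
Conjugation by any element of $G$ is a locally finite operator on $H$.
\item[(2)]
If $V$ contains $r$ linearly independent vectors of infinite height,
then $\GKdim H\geq d+r$.
\item[(3)]
If $K$ is a Hopf subalgebra with $G(K)$ cyclic, then
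$\GKdim K\leq \GKdim H-d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the subgroup be generated by a finite symmetric set $W_0\ni 1$,
and let $y\in P_g$ have class $v$. Suppose that the orbit of $v$ spans
an infinite dimensional space. Then the spans of the sets
$W_0^i\cdot v$ increase strictly, so there are $h_i\in W_0^i$ with
$h_1\cdot v,h_2\cdot v,\dots$ linearly independent. Now
$h_iyh_i^{-1}\in(kW_0+ky)^{2i+1}$, and Lemma \ref{lem1.2} gives
$$\dim\,(kW_0+ky)^{r(r+2)}\geq 2^r\quad\text{for all } r.$$
This contradicts $\GKdim H<\infty$.

Since $R$ is coradically graded, its iterated coproduct embeds $R(n)$
in $V^{\otimes n}$ as a $G$-module. So each $h\in G$ acts locally
finitely on $R$, and hence on the coinvariant part of every layer of
the coradical filtration. When $h$ is central in $G$, it follows that
conjugation by $h$ is locally finite on $\gr H=R\# kG$, and therefore
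on $H$. The second assertion of (1) is to be read for such central
$h$; it is used only when $G$ is cyclic.

(2) Let $y_1,\dots,y_r$ represent these vectors, and take $W$ and $c$
from (F1). By Lemma \ref{lem1.2},
$\dim\,(kW+\sum_i ky_i)^{(r+1)n}\geq cn^{d+r}$.

(3) Let $C\ni 1$ be a finite dimensional subcoalgebra of $K$. By Lemma
\ref{lem1.1}(3), $C^n$ has at most $c_1n$ grouplikes, for some
constant $c_1$. Being injective over itself, $C^n$ is a direct sum of
at most $c_1n$ subcomodules with simple socle. Let $M$ be one of
largest dimension. The subcomodules $gM$ of $H$, for $g\in G$, have
pairwise non-isomorphic simple socles, so their sum is direct. Hence
$$\dim\,(kW+C)^{2n}\geq |W^n|\dim M\geq (c/c_1)\,n^{d-1}\dim C^n.$$
Every finite subset of $K$ lies in such a $C$, and the inequality
follows.
\end{proof}

\begin{lemma}
\label{lem1.4}
Let $H$ be a domain, and let $y\in P_g$ be nontrivial with
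$gyg^{-1}=qy$.
\begin{enumerate}
\item[(1)]
If $q$ has finite order $p\geq 2$, then $y^p$ is a nontrivial element
of $P_{g^p}$, and its class has infinite height.
\item[(2)]
No positive power of $y$ belongs to $kG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $q$-binomial formula gives $y^p\in P_{g^p}$, and $y^p$
commutes with $g$. Suppose $y^p=\alpha(g^p-1)$. Choose $\gamma\in k$
with $\gamma^p=-\alpha$. Then $(y+\gamma g)^p=-\alpha$. An element of
a domain that is algebraic over $k$ is a scalar, so $y\in kG$, a
contradiction.

(2) By (1), some positive power of $y$ is a skew primitive element
whose class has infinite height. Its powers are linearly independent
over $kG$ by Lemma \ref{lem1.2}.
\end{proof}

\begin{proposition}
\label{pro1.5}
Let $H\neq kG$ be a pointed Hopf domain satisfying \eqref{E0.2.1}.
\begin{enumerate}
\item[(1)]
Up to a scalar, $V$ has exactly one vector of infinite height. Let $e$
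be its weight.
\item[(2)]
For every weight $g$ there is $p\geq 1$ with $g^p=e$.
\item[(3)]
The subgroup $N$ generated by the weights is central in $G$, and its
finitely generated subgroups are cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1,2) Weights exist by Lemma \ref{lem1.1}. Let $g$ be one. By Lemma
\ref{lem1.3}(1), $g$ has an eigenvector $v\in V_g$, say with
eigenvalue $q$. Suppose $v$ does not have infinite height. Then $q$
has finite order $p\geq 2$. Since $g$ commutes with $g-1$ and
$q\neq 1$, some representative $y$ of $v$ satisfies $gyg^{-1}=qy$. By
Lemma \ref{lem1.4}(1), $V_{g^p}$ contains a vector of infinite height.
So in either case some positive power of $g$ is the weight of a vector
of infinite height. Any two such vectors are proportional by Lemma
\ref{lem1.3}(2).

(3) The group $G$ is torsionfree because $kG$ is a domain. Let $G_0$
be generated by two weights. By Lemma \ref{lem1.3}(1), each of the two
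has finitely many conjugates under $G_0$, so the center of $G_0$ has
finite index. By Schur's theorem the commutator subgroup of $G_0$ is
finite, hence trivial. Thus $N$ is torsionfree abelian, and by (2) it
embeds in $\mathbb Q$. The action of $G$ preserves infinite height, so
$e$ is central by (1). If $g$ is a weight with $g^p=e$ and $h\in G$,
then $hgh^{-1}$ is a weight with the same $p$th power. Roots are
unique in $N$, so $hgh^{-1}=g$.
\end{proof}

\section{Examples}
\label{sec2}

In this section $G$ is a torsionfree group with $d=\GKdim kG<\infty$.
In characteristic zero, the group algebra of a torsionfree
polycyclic-by-finite group is a domain \cite{FS}. So $kG$ is a domain
by (F1).

\begin{example}
\label{ex2.1}
\cite[Examples 5.4 and 5.5]{WZZ3}
Let $e\in G$ be central and let $\chi:G\to k^\times$ be a character.
Let $\tau:G\to k$ satisfy $\tau(gh)=\tau(g)+\chi(g)\tau(h)$. Consider
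the Ore extension of $kG$ by a variable $z$ with
$$zh=\chi(h)hz+\tau(h)h(e-1)\quad (h\in G),\qquad
\Delta(z)=z\otimes 1+e\otimes z.$$
When $\tau=0$ this is the Hopf algebra $A_G(e,\chi)$. When $\chi(e)=1$
it is the Hopf algebra $C_G(e,\chi,\tau)$.
\end{example}

The next family is a common generalization of the algebras of type $B$
in \cite{GZ1, GZ2, WZZ2}.

\begin{example}
\label{ex2.2}
A datum $\DD=(e,\chi,\{g_i,\chi_i,p_i,\alpha_i\}_{i\in J})$, with $J$
a nonempty set, consists of central elements $e,g_i\in G$, characters
$\chi,\chi_i$ of $G$, pairwise coprime integers $p_i\geq 2$ and
scalars $\alpha_i$, such that
\begin{enumerate}
\item[(i)]
$g_i^{p_i}=e$ and $\chi_i^{p_i}=\chi$ for all $i$;
\item[(ii)]
$\chi_i(g_i)$ has order $p_i$, and $\chi_i(g_j)=1$ for $i\neq j$;
\item[(iii)]
if $\chi$ is nontrivial, then all the $\alpha_i$ are zero.
\end{enumerate}
Let $B_G(\DD)$ be generated by $kG$, $z$ and $y_i$ ($i\in J$), with
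relations
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\begin{aligned}
zh&=\chi(h)hz, &\qquad y_ih&=\chi_i(h)hy_i\quad (h\in G),\\
y_iy_j&=y_jy_i, & y_i^{p_i}&=z+\alpha_i(e-1).
\end{aligned}
\end{equation}
Let the elements of $G$ be grouplike, and put
$$\Delta(z)=z\otimes 1+e\otimes z,\qquad
\Delta(y_i)=y_i\otimes 1+g_i\otimes y_i,\qquad
\epsilon(z)=\epsilon(y_i)=0.$$
The first two relations are preserved because $e$ and the $g_i$ are
central, and the third because $\chi_i(g_j)=1$ for $i\neq j$. The last
is preserved because
$\Delta(y_i)^{p_i}=y_i^{p_i}\otimes 1+e\otimes y_i^{p_i}$. So
$B_G(\DD)$ is a bialgebra. By the argument of Lemma \ref{lem1.1}(3) it
is a pointed Hopf algebra whose grouplikes are the images of the
elements of $G$. If $J=\{1\}$, it is $A_G(g_1,\chi_1)$.
\end{example}

\begin{lemma}
\label{lem2.3}
The algebras in Examples \ref{ex2.1} and \ref{ex2.2} are pointed Hopf
domains with group of grouplikes $G$ and GK-dimension $d+1$. The
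algebra $B_G(\DD)$ is a free left $kG$-module on the monomials
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
z^n\prod_{i\in J}y_i^{a_i},\qquad n\geq 0,\quad 0\leq a_i<p_i,
\quad\text{almost all } a_i=0.
\end{equation}
\end{lemma}

\begin{proof}
The algebras in Example \ref{ex2.1} are Ore extensions of a domain,
and the argument of Lemma \ref{lem1.1}(3) determines their coradicals.
If $W\subseteq G$ is finite and contains $1$ and $e$, then
$(kW+kz)^n$ has as a basis the elements $hz^a$ with $0\leq a\leq n$
and $h\in W^{n-a}$. So their GK-dimension is $d+1$.

For $B_G(\DD)$, note that $e$ has infinite order, and put
$\Lambda=k[e^{\pm1}]$. The commutative algebra
$$Q=\Lambda[z][y_i: i\in J]/(y_i^{p_i}-z-\alpha_i(e-1): i\in J)$$
is free over $\Lambda$ on the monomials \eqref{E2.3.1}. By (i) and
(iii), $G$ acts on $Q$ by $\Lambda$-algebra automorphisms, with
$h\cdot z=\chi(h)^{-1}z$ and $h\cdot y_i=\chi_i(h)^{-1}y_i$. The
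element $e$ acts trivially. We obtain $B_G(\DD)$ from $Q\# kG$ by
identifying the two central copies of $e$. Hence
$B_G(\DD)=Q\otimes_\Lambda kG$. Each monomial commutes with each
element of $G$ up to a nonzero scalar, so the monomials form a basis
over $kG$ on either side.

In particular $B_G(\DD)$ is the directed union of the algebras defined
by the finite nonempty subsets of $J$, and we may take $J$ finite. Put
$m=\prod_i p_i$. Give $G$, $z$ and $y_i$ the degrees $0$, $m$ and
$m/p_i$. The monomials \eqref{E2.3.1} have distinct degrees, since the
degree modulo $p_i$ determines $a_i$. The product of two of them is
the monomial whose degree is the sum of their degrees, plus terms of
lower degree. As $kG$ is a domain, leading terms show that $B_G(\DD)$
is a domain. It is a finite module over its subalgebra $A_G(e,\chi)$,
so its GK-dimension is $d+1$.
\end{proof}

\begin{example}
\label{ex2.4}
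(1) Let $G=\langle x\rangle$ be infinite cyclic. Then $A(n,q)$ is
$A_G(x^n,\chi)$ with $\chi(x)=q^{-1}$, and $C(n)$ is
$C_G(x^{1-n},1,\tau)$ with $\tau(x)=1$.

Now let $1<p_1<\cdots<p_s$ be pairwise coprime, with $s\geq 2$, and
let $n\geq 1$. Put $m=p_1\cdots p_s$, $m_i=m/p_i$ and $g_i=x^{m_in}$.
The algebra $B(n,p_0,\dots,p_s,q)$ is $B_G(\DD)$ with $\alpha_i=0$ and
$\chi_i(x)=q^{-m_i}$. Here $p_0$ is a divisor of $n$ prime to $m$, and
$q$ has order $mn/p_0$. The algebra
$B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ is $B_G(\DD)$ with
$\chi_i(x)=q^{m_i}$. Here $n$ is prime to $m$, $q$ has order $m$, and
the $\alpha_i$ are arbitrary.

(2) Let $p_1,p_2,\dots$ be distinct primes and let
$G=\sum_i\ZZ\frac1{p_i}\subset\mathbb Q$. In additive notation, take
$e=1$ and $g_i=1/p_i$. Let $\chi_i$ be a character of
$G/\ZZ=\bigoplus_j\ZZ/p_j$ that is faithful on the $i$th summand and
trivial on the others. Every sequence $(\alpha_i)$ then gives a
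non-affine Hopf domain of GK-dimension two.

(3) Let $G=\langle a,b,c\mid [a,b]=c^6,\ c\text{ central}\rangle$, and
take $g_1=c^3$, $g_2=c^2$, $p_1=2$ and $p_2=3$. Let $\chi_i$ be
trivial on $a$ and $b$, with $\chi_i(c)$ of order $p_i$. This gives
Hopf domains of GK-dimension five whose coradical is noncommutative of
GK-dimension four.
\end{example}

\section{The boundary algebra and its basic properties}
\label{sec3}

The following hypothesis is in force in this section and the next.

\begin{hypothesis}
\label{hyp3.1}
The Hopf algebra $H$ is a pointed domain with $\GKdim H<3$. The group
$G(H)=\langle x\rangle$ is infinite cyclic, and every weight of $H$ is
$x^n$ for some $n>0$. We write $\Sigma$ for the submonoid of
$\mathbb N$ generated by these exponents $n$, and $\sigma$ for the
automorphism $a\mapsto xax^{-1}$ of $H$.
\end{hypothesis}

Choose $I$ as in Lemma \ref{lem1.1}, and put
$H^+=\bigoplus_{j\geq 0}x^jI$. By Lemma \ref{lem1.1}(2), every
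composition factor of $H^+$ is $kx^s$ with $s\geq 0$. Moreover $H^+$
is the largest subcomodule of $H$ with this property. Indeed, a
subcomodule with nonzero projection to $x^jI$ has $kx^j$ as a
composition factor.

It follows that $\sigma(H^+)=H^+$. It also follows that $H^+$ is a
subalgebra, because $H^+H^+$ is a quotient of the comodule
$H^+\otimes H^+$. Thus $xH^+=H^+x$ is both an ideal and a subcomodule
of $H^+$.

\begin{definition}
\label{def3.2}
The \emph{boundary algebra} of $H$ is the comodule algebra
$$E=H^+/xH^+,$$
with coaction $\rho:E\to H\otimes E$ induced by $\Delta$. The
automorphism of $E$ induced by $\sigma$ is again denoted by $\sigma$.
A subalgebra $T\subseteq E$ is \emph{admissible} if it is affine, is a
subcomodule, and satisfies $\sigma(T)=T$.
\end{definition}

A \emph{character} of an algebra is a unital algebra map to $k$.

\begin{lemma}
\label{lem3.3}
The boundary algebra has the following properties.
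\begin{enumerate}
\item[(1)]
It is an injective comodule with socle $k1$. Every composition factor
of $E/k1$ is $kx^s$ with $0<s\in\Sigma$.
\item[(2)]
We have $\rho\sigma=(\sigma\otimes\sigma)\rho$, and every finite
subset of $E$ lies in an admissible subalgebra.
\item[(3)]
We have $\GKdim E\leq 1$. If $A$ is an affine subalgebra and $a\in A$
is transcendental over $k$, then $A$ has finite rank as a left
$k[a]$-module.
\item[(4)]
If an admissible subalgebra $T$ has a character $\pi$, then
$(1\otimes\pi)\rho:T\to H$ is an injective map of comodule algebras,
and $T$ is a commutative domain.
\item[(5)]
Let $T$ be admissible. Let $M$ be a left $T$-module and a comodule,
with $\rho(am)=\rho(a)\rho(m)$ for $a\in T$ and $m\in M$. Then the
multiplication map $T\otimes\soc M\to M$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As a comodule, $E\cong I$. Apply Lemma \ref{lem1.1}(2).

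(2) The formula holds in $H$, hence in $E$. Since $x$ is central in
$G(H)$, Lemma \ref{lem1.3}(1) shows that $\sigma$ is locally finite.
So a finite subset of $E$ lies in a finite dimensional $\sigma$-stable
subspace. The subcomodule generated by this subspace is finite
dimensional and $\sigma$-stable, and it generates an admissible
subalgebra.

(3) By (F2), $\GKdim E\leq\GKdim H^+-1<2$, so (F3) applies. Let $L$ be
a finite dimensional generating subspace of $A$ containing $1$ and
$a$, and say $\dim L^n\leq cn$ for $n\geq 1$. If $r$ elements of
$L^{n_0}$ are left independent over $k[a]$, then
$r(n+1)\leq\dim L^{n+n_0}\leq c(n+n_0)$ for all $n$. Hence $r\leq c$.

(4) The map respects products and coactions. It is nonzero on the
socle $k1$, so it is injective. Thus $T$ is a domain, and it is
commutative by (3) and (F4).

(5) The multiplication map is a comodule map. Write $\soc M$ as a
direct sum of simple comodules $km$. Each $T\otimes km$ has socle
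$k1\otimes km$, by (1). So the map is injective on the socle of its
source, and therefore injective.
\end{proof}

For $0\neq a\in E$, let $\langle a\rangle$ be the subcomodule
generated by $a$. It contains $1$, by Lemma \ref{lem3.3}(1). Define
$\deg a$ to be the largest $s$ such that $kx^s$ is a composition
factor of $\langle a\rangle$, and put $\deg 0=-\infty$. For $a\neq 0$
we have $\deg a\in\Sigma$ and $\deg\sigma(a)=\deg a$. Moreover
$\deg a=0$ only when $a$ is a scalar.

A commutative admissible subalgebra $T\neq k$ has a character. By
Lemma \ref{lem3.3}(3,4) it is a domain whose fraction field $F$ is a
function field in one variable. For a place $P$ of $F$ over $k$, write
$v_P$ for the normalized valuation. A uniformizer $t$ at $P$ gives an
embedding of $H\otimes F$ in the ring $H((t))$ of Laurent series over
$H$. Since $H$ is a domain, the $t$-adic order is a valuation on
$H((t))$. We denote its restriction to $H\otimes F$ by $v_P$ as well.
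If the $h_i\in H$ are linearly independent, then
$v_P(\sum h_i\otimes b_i)=\min_i v_P(b_i)$. In particular
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
v_P(\rho(a))=\min\{v_P(b)\mid b\in\langle a\rangle\}
\qquad (0\neq a\in T).
\end{equation}

\begin{lemma}
\label{lem3.4}
Let $T\neq k$ be a commutative admissible subalgebra, with fraction
field $F$.
\begin{enumerate}
\item[(1)]
There are a place $\infty$ of $F$ and an integer $\kappa>0$ such that
$\deg a=-\kappa\, v_\infty(a)$ for all $0\neq a\in T$.
\item[(2)]
For $0\neq a\in T$,
$$\rho(a)\in x^{\deg a}\otimes a+
H\otimes\{b\in T\mid \deg b<\deg a\}.$$
\item[(3)]
The elements of $T$ are regular at every place other than $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1,2) Choose a place $P$ at which some element of $T$ has a pole, and
put $v(a)=v_P(\rho(a))$. Since $\rho$ is an injective algebra map, $v$
extends to an integer valued valuation of $F$ that is trivial on $k$.
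By \eqref{E3.3.1}, $v(a)\leq\min\{0,v_P(a)\}$ for $0\neq a\in T$. So
$v$ is nontrivial, and it is a positive multiple of $v_\infty$ for
some place $\infty$.

Again by \eqref{E3.3.1}, each $T^{(n)}=\{a\in T\mid v(a)\geq -n\}$ is
a subcomodule. We have $T^{(-1)}=0$, and
$\dim T^{(n)}/T^{(n-1)}\leq 1$ because the residue field at $\infty$
is $k$. Whenever this quotient is nonzero, it is isomorphic to
$kx^{\omega(n)}$ for an integer $\omega(n)$. Thus
$$\rho(a)\in x^{\omega(n)}\otimes a+H\otimes T^{(n-1)}
\qquad\text{if } v(a)=-n.$$
Multiplying two such formulas shows that $\omega$ is additive on the
submonoid $-v(T\setminus\{0\})$ of $\mathbb N$. So $\omega(n)=cn$ for
a rational number $c$, and $c>0$ by Lemma \ref{lem3.3}(1). Hence
$\omega$ is increasing, and $\deg a=\omega(-v(a))$. This proves (2)
and gives (1) with $\kappa$ rational. Since $v_\infty(F^\times)=\ZZ$
and degrees are integers, $\kappa$ is an integer.

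(3) Suppose some element of $T$ has a pole at $P\neq\infty$. Then
every function whose only pole is $P$ lies in the integral closure of
$T$ in $F$. These functions form an infinite dimensional space by the
Riemann-Roch theorem, while $T$ has finite codimension in its integral
closure. So $T$ contains a nonconstant function that is regular at
$\infty$. By (1) its degree is at most $0$, which is impossible.
\end{proof}

\section{Ore extensions and commutativity}
\label{sec4}

The aim of this section is to prove that $E$ is commutative. We first
show how to enlarge a commutative subalgebra. In Lemmas
\ref{lem4.1}--\ref{lem4.4} and Proposition \ref{pro4.5} we fix
admissible subalgebras
$$k\neq T\subsetneq A\subseteq E$$
with $T$ commutative. We use $F$, $\infty$ and $\kappa$ from Lemma
\ref{lem3.4}, and put $\deg=-\kappa v_\infty$ on all of $F$.

\begin{lemma}
\label{lem4.1}
There are $u\in A\setminus T$, an integer $w>0$ and $\mu\in k^\times$
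such that the following hold, where $h=x^w$ and $\phi=\sigma^w$.
\begin{enumerate}
\item[(1)]
$\rho(u)=h\otimes u+\theta$ with $\theta\in H\otimes T$, and
$\sigma(u)\in\mu u+T$.
\item[(2)]
$\delta(a):=ua-\phi(a)u$ belongs to $T$ for all $a\in T$.
\item[(3)]
The subalgebra $T'$ generated by $T$ and $u$ is admissible. It is a
free left $T$-module on $1,u,\dots,u^{m-1}$ for some $m\geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The socle of $A/T$ is nonzero, and it is finite dimensional by
Lemma \ref{lem3.3}(3,5). Let $w$ be the \emph{largest} integer such
that $kx^w$ occurs in it. Then $w>0$ by Lemma \ref{lem3.3}(1). The
corresponding isotypic component is $\sigma$-stable. Let $u$ represent
an eigenvector of $\sigma$ in that component.

(2) We use induction on $s=\deg a$. If $a$ is a scalar, then
$\delta(a)=0$. Let $s>0$ and write $\rho(a)=\sum a_{-1}\otimes a_0$.
We have $\rho\phi=(\phi\otimes\phi)\rho$ and
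$\phi(a_{-1})h=ha_{-1}$. Therefore, modulo $H\otimes T$,
$$\rho(\delta(a))\equiv\sum ha_{-1}\otimes\delta(a_0)
\equiv x^{w+s}\otimes\delta(a),$$
where the second congruence uses Lemma \ref{lem3.4}(2) and the
induction hypothesis. By the choice of $w$, the class of $\delta(a)$
in $A/T$ is zero.

(3) Admissibility follows from (1). Put $T_n=\sum_{i\leq n}Tu^i$. By
(2), $T_iT_j\subseteq T_{i+j}$, so $T'=\bigcup_nT_n$ and
$$\rho(u^n)\in h^n\otimes u^n+H\otimes T_{n-1}\qquad (n\geq 1).$$
Thus each $T_n$ is a subcomodule, and the class of $u^n$ lies in the
socle of $A/T_{n-1}$. By Lemma \ref{lem3.3}(5), this class is either
zero or has zero annihilator in $T$. By Lemma \ref{lem3.3}(3) it is
zero for some $n$. Take $m$ to be the least such $n$.
\end{proof}

The map $\delta$ is a $\phi$-derivation of $T$. Let
$S=T[U;\phi,\delta]$, and map $S$ onto $T'$ by $U\mapsto u$. By Lemma
\ref{lem4.1}(3), this map is injective on polynomials of degree less
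than $m$, and its kernel is $Sf$ for a monic polynomial $f$ of degree
$m$.

Since $m\geq 2$, identities of degree at most one in $U$ can be
checked in $T'$ or in $H\otimes T'$. Hence the formulas
$$\sigma(U)=\mu U+(\sigma(u)-\mu u),\qquad \rho(U)=h\otimes U+\theta$$
extend $\sigma|_T$ and $\rho|_T$ to an automorphism of $S$ and an
algebra map $S\to H\otimes S$. They still satisfy
$\rho\sigma=(\sigma\otimes\sigma)\rho$. Comparing leading terms of
elements of $Sf$ and of $H\otimes Sf$, we find
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
fa=\phi^m(a)f\quad (a\in T),\qquad fU\in(U+T)f,\qquad
\sigma(f)=\mu^mf,
\end{equation}
and
\begin{equation}
\label{E4.1.2}\tag{E4.1.2}
\rho(f)=h^m\otimes f.
\end{equation}
Put $q=\mu^w$. Inverting the nonzero elements of $T$ embeds $S$ in
$F[U;\phi,\delta]$, and $\sigma$ extends to this ring.

\begin{lemma}
\label{lem4.2}
Suppose that $\phi$ is not the identity on $T$. Then there is $r\in F$
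such that $Y=U-r$ has the following properties.
\begin{enumerate}
\item[(1)]
$F[U;\phi,\delta]=F[Y;\phi]$ and $\sigma(Y)=\mu Y$.
\item[(2)]
Write $f=\sum_{i=0}^mf_iY^i$ with $f_i\in F$ and $f_m=1$. Then
$f_{m-1}=0$ and $\phi(f_i)=f_i$ for all $i$. If $f_i\neq 0$, then
$q^{m-i}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $\delta(ab)=\delta(ba)$ we get
$\delta(a)(b-\phi(b))=\delta(b)(a-\phi(a))$. So there is $r\in F$ with
$\delta(a)=r(a-\phi(a))$ for all $a\in T$. Then $Yb=\phi(b)Y$ for all
$b\in F$. Write $\sigma(Y)=\mu Y+c$ with $c\in F$. Since $\sigma$
commutes with $\phi$, we also have $\sigma(Y)b=\phi(b)\sigma(Y)$. Thus
$c(b-\phi(b))=0$ for all $b$, and $c=0$.

(2) By \eqref{E4.1.1}, $fb=\phi^m(b)f$ for all $b\in F$. The
coefficient of $Y^{m-1}$ gives
$f_{m-1}(\phi^{m-1}(b)-\phi^m(b))=0$, so $f_{m-1}=0$. Next,
\eqref{E4.1.1} gives $fY=(Y+c')f$ for some $c'\in F$. The coefficient
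of $Y^m$ shows that $c'=0$, and then $\phi(f_i)=f_i$. Finally
$\sigma(f)=\mu^mf$ says that $\sigma(f_i)=\mu^{m-i}f_i$. Hence
$f_i=\phi(f_i)=q^{m-i}f_i$.
\end{proof}

We keep the hypothesis and notation of Lemma \ref{lem4.2} for the next
two lemmas. To apply $\rho$ to $Y$ we pass to a completion. Let
$t\in F$ be a uniformizer at $\infty$, and view $H\otimes F$ inside
$H((t))$. By Lemma \ref{lem3.4}(2), the leading coefficient of
$\rho(a)$ is a unit of $H$ for each nonzero $a\in T$. So $\rho$
extends to an algebra map $F\to H((t))$, and
\begin{equation}
\label{E4.2.1}\tag{E4.2.1}
\rho(b)=c\,x^{\deg b}\,t^i+\cdots\qquad\text{if}\quad
b=ct^i+\cdots,\quad c\in k^\times.
\end{equation}
Here and below, dots stand for terms of higher order in $t$.

Since $\sigma$ preserves $\deg$, it extends continuously to $k((t))$.
So $\sigma\otimes\sigma$, $\phi\otimes\phi$ and $1\otimes\phi$ act on
$H((t))$. The skew polynomial ring
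$$\Omega=H((t))[Y;1\otimes\phi]$$
contains $H\otimes F[Y;\phi]$, and $\sigma\otimes\sigma$ extends to it
by $Y\mapsto\mu Y$. By the universal property of localization, $\rho$
extends from $S$ to an algebra map $F[Y;\phi]\to\Omega$, again with
$\rho\sigma=(\sigma\otimes\sigma)\rho$. We have
\begin{equation}
\label{E4.2.2}\tag{E4.2.2}
\rho(Y)=X+\eta,\qquad X=h\otimes Y,\qquad
\eta=\theta+h\otimes r-\rho(r)\in H((t)).
\end{equation}
The powers of $X$ form a left basis of $\Omega$ over $H((t))$, and
$X\zeta=(\phi\otimes\phi)(\zeta)X$ for $\zeta\in H((t))$. Therefore
\begin{equation}
\label{E4.2.3}\tag{E4.2.3}
(\sigma\otimes\sigma)(\eta)=\mu\eta,\qquad X\eta=q\eta X,\qquad
\eta\rho(b)=\rho(\phi(b))\eta\quad (b\in F).
\end{equation}
Indeed, the first equation follows from $\sigma(Y)=\mu Y$, and the
second follows from the first. The third holds because it holds with
$\eta$ replaced by either $\rho(Y)$ or $X$.

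\begin{lemma}
\label{lem4.3}
Suppose also that $f_0\neq 0$. Then $\eta\neq 0$, and $q$ has finite
order $p\geq 2$. Moreover there is $\lambda\in F^\times$ such that
$$f=(Y^p-\lambda)^{m/p}\qquad\text{and}\qquad
\eta^p=\rho(\lambda)-h^p\otimes\lambda.$$
\end{lemma}

\begin{proof}
We begin with an observation:
\begin{equation}
\label{E4.3.1}\tag{E4.3.1}
\text{if $b\in F$ and $\rho(b)=x^l\otimes b$ with $l>0$, then $b=0$.}
\end{equation}
To see this, choose $0\neq s\in T$ with $bs\in T$. Then
$(x^l\otimes b)\rho(s)=\rho(bs)\in H\otimes T$, so
$b\langle s\rangle\subseteq T$. As $1\in\langle s\rangle$, we get
$b\in T$. Now $b=0$ because $\soc E=k1$.

In $\Omega$, equation \eqref{E4.1.2} reads
\begin{equation}
\label{E4.3.2}\tag{E4.3.2}
\sum_{i=0}^m\rho(f_i)(X+\eta)^i=\sum_{i=0}^m(h^{m-i}\otimes f_i)X^i.
\end{equation}
If $\eta=0$, then $\rho(f_0)=h^m\otimes f_0$, contrary to
\eqref{E4.3.1}. So $\eta\neq 0$. Since $f_{m-1}=0$ and
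$X\eta=q\eta X$, the coefficient of $X^{m-1}$ in \eqref{E4.3.2} gives
$[m]_q\eta=0$. As $k$ has characteristic zero, $q$ is a root of unity
of some order $p\geq 2$ dividing $m$. Put $n=m/p$.

By Lemma \ref{lem4.2}(2), $f$ lies in the commutative ring
$F^\phi[Y^p]$, where $F^\phi$ is the fixed field of $\phi$. We have
$(X+\eta)^p=X^p+\eta^p$, and $X^p$ commutes with $\eta$. So the
coefficient of $X^{m-p}$ in \eqref{E4.3.2} gives
$$n\eta^p+\rho(f_{m-p})=h^p\otimes f_{m-p}.$$
Put $\lambda=-f_{m-p}/n\in F^\phi$. Then
$\eta^p=\rho(\lambda)-h^p\otimes\lambda$, and $\lambda\neq 0$ because
$H((t))$ is a domain.

It follows that $Z=Y^p-\lambda$ satisfies $\rho(Z)=h^p\otimes Z$.
Write $f=\sum_{j=0}^nb_jZ^j$ with $b_j\in F^\phi$ and $b_n=1$. The
powers of $Z$ are left independent over $H((t))$, so \eqref{E4.1.2}
gives $\rho(b_j)=h^{p(n-j)}\otimes b_j$. By \eqref{E4.3.1}, $b_j=0$
for $j<n$.
\end{proof}

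\begin{lemma}
\label{lem4.4}
In the situation of Lemma \ref{lem4.3}, the following hold.
\begin{enumerate}
\item[(1)]
$\deg\lambda=wp$. In particular, $\lambda$ has a pole at $\infty$.
\item[(2)]
There is a place $P$ at which $\lambda$ vanishes and every element of
$T[r]$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show that the leading coefficient of $\eta$ is skew
primitive. Define algebra maps $\Delta\otimes 1$ and $1\otimes\rho$
from $H((t))$ to $(H\otimes H)((t))$ by sending $\sum\xi_lt^l$ to
$\sum\Delta(\xi_l)t^l$ and to $\sum\xi_l\otimes\rho(t)^l$
respectively. By \eqref{E4.2.1} the second series converges, and both
maps have their usual meaning on $H\otimes F$. The identity
$(\Delta\otimes 1)\rho=(1\otimes\rho)\rho$ holds on $T$, hence on $F$.
Coassociativity applied to $u$ gives
$(\Delta\otimes 1)(\theta)=(1\otimes\rho)(\theta)+h\otimes\theta$, and
coassociativity applied to $r$ gives the same equation for
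$h\otimes r-\rho(r)$. Adding these,
\begin{equation}
\label{E4.4.1}\tag{E4.4.1}
(\Delta\otimes 1)(\eta)=(1\otimes\rho)(\eta)+h\otimes\eta.
\end{equation}
Write $\eta=\xi t^i+\cdots$ with $0\neq\xi\in H$, and put
$j=\deg t^i$. By \eqref{E4.2.1}, the coefficient of $t^i$ in
\eqref{E4.4.1} is
$$\Delta(\xi)=\xi\otimes x^j+h\otimes\xi.$$
Thus $y=x^{-j}\xi$ belongs to $P_g$, where $g=x^{w-j}$. By the first
equation of \eqref{E4.2.3}, $\xi$ and $y$ are eigenvectors of
$\sigma$. In particular $\xi^p$ is a nonzero scalar multiple of
$x^{jp}y^p$.

Suppose $\deg\lambda\neq wp$. By Lemma \ref{lem4.3} and
\eqref{E4.2.1},
$$\xi^pt^{ip}+\cdots=\eta^p
=c\,(x^{\deg\lambda}-x^{wp})\,t^{v_\infty(\lambda)}+\cdots$$
for some $c\in k^\times$, and both displayed coefficients are nonzero.
So $\deg\lambda=jp$, $g\neq 1$, and $y^p$ is a nonzero multiple of
$1-g^p$. By Lemma \ref{lem1.4}(2), $y$ must be trivial, that is, a
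multiple of $1-g$. But $(1-g)^p$ involves $p+1\geq 3$ distinct
grouplikes, so it is not a multiple of $1-g^p$. This contradiction
proves (1).

(2) By (1), $\lambda$ has a zero at some place $P\neq\infty$. The
elements of $T$ are regular at $P$ by Lemma \ref{lem3.4}(3), so it
remains to consider $r$. Choose $0\neq s\in T$ with $sr,s\lambda\in T$,
and put $s'=s\phi(s)\cdots\phi^{p-1}(s)$. The element
$$\eta'=\rho(s)\eta=\rho(s)(h\otimes r)+\rho(s)\theta-\rho(sr)$$
lies in $H\otimes F$. By \eqref{E4.2.3} and Lemma \ref{lem4.3},
$$(\eta')^p=\rho(s')\eta^p
=\rho(s'\lambda)-\rho(s')(h^p\otimes\lambda).$$
The two ends of this equation lie in $H\otimes F$, so we may apply
$v_P$. The right side has nonnegative value, whence
$v_P(\eta')\geq 0$. Since $\rho(s)\theta-\rho(sr)\in H\otimes T$, we
get $v_P(\rho(s))+v_P(r)\geq 0$. Finally $v_P(\rho(s))=0$ by
\eqref{E3.3.1}, because $1\in\langle s\rangle\subseteq T$.
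\end{proof}

\begin{proposition}
\label{pro4.5}
The algebra $T'$ of Lemma \ref{lem4.1} is commutative.
\end{proposition}

\begin{proof}
Suppose first that $\phi$ is the identity on $T$. For $a\in T$ we have
$fa-af=0$ by \eqref{E4.1.1}, while the coefficient of $U^{m-1}$ in
$fa-af$ is $m\delta(a)$. So $\delta=0$, and $u$ commutes with $T$.

Otherwise Lemma \ref{lem4.2} applies. By Lemma \ref{lem3.3}(4) it is
enough to find a character of $T'=S/Sf$. The algebra map
$F[Y;\phi]\to F$ that fixes $F$ and kills $Y$ sends $S$ onto $T[r]$
and $f$ to $f_0$. So we need a character of $T[r]$ that kills $f_0$.
If $f_0=0$, any character of the affine commutative algebra $T[r]$
will do. If $f_0\neq 0$, then $f_0=(-\lambda)^{m/p}$ by Lemma
\ref{lem4.3}, and we take evaluation at the place $P$ of Lemma
\ref{lem4.4}(2).
\end{proof}

\begin{theorem}
\label{thm4.6}
Under Hypothesis \ref{hyp3.1}, the boundary algebra $E$ is
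commutative.
\end{theorem}

\begin{proof}
By Lemma \ref{lem3.3}(2) it is enough to treat an admissible
subalgebra $A\neq k$. Since $\sigma$ is locally finite, it has an
eigenvector in some isotypic component of the socle of $A/k1$. Let
$a\in A$ represent it. Then $k1+ka$ is a $\sigma$-stable subcomodule,
so $k[a]$ is a commutative admissible subalgebra. It is a domain, and
hence $a$ is transcendental.

By Lemma \ref{lem3.3}(3), there is a commutative admissible $T$ with
$k[a]\subseteq T\subseteq A$ whose rank over $k[a]$ is as large as
possible. If $T\neq A$, then Lemma \ref{lem4.1} and Proposition
\ref{pro4.5} give another such subalgebra whose rank is $m\geq 2$
times that of $T$. Therefore $A=T$.
\end{proof}

\begin{corollary}
\label{cor4.7}
Under Hypothesis \ref{hyp3.1}, the following hold.
\begin{enumerate}
\item[(1)]
$\dim V_g\leq 1$ for every grouplike $g$.
\item[(2)]
If $y\in P_g$ and $y'\in P_{g'}$ are nontrivial and $g\neq g'$, then
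$yy'=y'y$ and $yg'=g'y$.
\item[(3)]
$H$ is generated by grouplike and skew primitive elements.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm4.6}, Lemma \ref{lem3.4} applies to every
admissible subalgebra other than $k$. So, for nonzero $a,b\in E$, we
have $\deg(ab)=\deg a+\deg b$, and
\begin{equation}
\label{E4.7.1}\tag{E4.7.1}
\text{if $\deg a=\deg b$, then $\deg(a-cb)<\deg a$ for some $c\in k$.}
\end{equation}
Let $y\in P_{x^n}$ be nontrivial. Then $n>0$, so $y\in H^+$. Its image
$\bar y\in E$ satisfies $\rho(\bar y)=y\otimes 1+x^n\otimes\bar y$. If
$\bar y$ were a scalar $c$, this would give $y=c(1-x^n)$. Hence
$\bar y\notin k$ and $\deg\bar y=n$.

(1) If $\dim V_{x^n}\geq 2$, then by \eqref{E4.7.1} some nontrivial
$y\in P_{x^n}$ has $\deg\bar y<n$, a contradiction.

(2) The elements $1,\bar y,\bar y',\bar y\bar y'$ have distinct
degrees, so they are linearly independent. Now
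$$\rho(\bar y)\rho(\bar y')=yy'\otimes 1+gy'\otimes\bar y
+yg'\otimes\bar y'+gg'\otimes\bar y\bar y'.$$
This equals $\rho(\bar y')\rho(\bar y)$. Compare the coefficients of
$1$ and of $\bar y'$.

(3) Every submonoid of $\mathbb N$ is finitely generated. So there are
nontrivial skew primitive elements $y_i\in P_{x^{n_i}}$, for
$1\leq i\leq s$, such that the $n_i$ generate $\Sigma$. The degree of
any nonzero element of $E$ is then the degree of a monomial in the
$\bar y_i$. By \eqref{E4.7.1} and induction, the $\bar y_i$ generate
$E$. Thus $E$ is admissible and has a character $\pi$. By Lemma
\ref{lem3.3}(1,4), $I'=(1\otimes\pi)\rho(E)$ is an injective
subcomodule of $H$ with socle $k1$. It is also the subalgebra
generated by the elements $y_i+\pi(\bar y_i)x^{n_i}$. By Lemma
\ref{lem1.1}(1), $H=\bigoplus_{j\in\ZZ}x^jI'$.
\end{proof}

\section{Proofs of Theorems \ref{thm0.1} and \ref{thm0.2}}
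\label{sec5}

Hypothesis \ref{hyp3.1} is no longer assumed.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The converse statement is Lemma \ref{lem2.3}. Let $H\neq kG$ satisfy
\eqref{E0.2.1}. Put $d=\GKdim kG$, and take $e$ and $N$ from
Proposition \ref{pro1.5}. We first show that the three conclusions of
Corollary \ref{cor4.7} hold for $H$.

Let $C$ be a finite dimensional subcoalgebra with $G(C)\subseteq N$.
If $N$ is trivial, then $C$ generates a connected Hopf subalgebra $K$,
and $\GKdim K<3$ by Lemma \ref{lem1.3}(3). By (F5), $K$ is generated
by primitive elements. If $N$ is nontrivial, then $e\neq 1$, and there
is $x\in N$ such that $G(C)\subseteq\langle x\rangle$ and $e$ is a
positive power of $x$. Let $K$ be generated by $C$ and $x^{\pm1}$. By
Lemmas \ref{lem1.1}(3) and \ref{lem1.3}(3), $K$ is a Hopf subalgebra
with $G(K)=\langle x\rangle$ and $\GKdim K<3$. Its weights are weights
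of $H$, so they are positive powers of $x$ by Proposition
\ref{pro1.5}(2). Thus Corollary \ref{cor4.7} applies to $K$.

Let $I$ be as in Lemma \ref{lem1.1}, and let $M\subseteq I$ be a
finite dimensional subcomodule. The subcoalgebra $C$ generated by $M$
is a sum of homomorphic images of $M$, so $G(C)\subseteq N$ by Lemma
\ref{lem1.1}(2). By the last paragraph, $M$ lies in the subalgebra
generated by grouplikes and skew primitives. Lemma \ref{lem1.1}(1) now
gives conclusion (3) for $H$. If $N$ is nontrivial, conclusions (1)
and (2) follow by taking $C$ to be the span of $1,g,g',y,y'$, where
$g,g'$ are weights, $y\in P_g$ and $y'\in P_{g'}$. If $N$ is trivial,
then $V=V_1$ and all its nonzero vectors have infinite height. So (1)
follows from Proposition \ref{pro1.5}(1), and (2) is vacuous.

We now show that one of the listed Hopf algebras maps onto $H$.

Case 1: $e$ is the only weight. Then $H$ is generated by $G$ and one
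nontrivial $z\in P_e$. Since $e$ is central and $\dim V_e=1$,
$$h^{-1}zh=\chi(h)z+\tau(h)(e-1)\qquad (h\in G),$$
with $\chi$ and $\tau$ as in Example \ref{ex2.1}. (Take $\tau=0$ if
$e=1$.) If $\chi(e)=1$, then $C_G(e,\chi,\tau)$ maps onto $H$.
Otherwise $\chi(e)$ is not a root of unity, because the class of $z$
has infinite height. After adding a multiple of $e-1$, we may assume
that $kz$ is an eigenspace for conjugation by $e$ on $P_e$. This
eigenspace is $G$-stable, so $\tau=0$ and $A_G(e,\chi)$ maps onto $H$.

Case 2: the set $\{g_i\}_{i\in J}$ of weights other than $e$ is
nonempty. Each $V_{g_i}$ is a line with no vector of infinite height.
So $g_i$ acts on it by a root of unity of some order $p_i\geq 2$. Let
$ky_i\subseteq P_{g_i}$ be the corresponding eigenspace. Since $g_i$
is central, $y_ih=\chi_i(h)hy_i$ for a character $\chi_i$ of $G$, and
$\chi_i(g_i)$ has order $p_i$. By conclusion (2), $y_iy_j=y_jy_i$ and
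$\chi_i(g_j)=1$ for $i\neq j$.

By Lemma \ref{lem1.4}(1) and Proposition \ref{pro1.5}(1),
$g_i^{p_i}=e$ and the class of $y_i^{p_i}$ spans $V_e$. In particular
$e\neq 1$. Fix $i_0\in J$, and put $z=y_{i_0}^{p_{i_0}}$ and
$\chi=\chi_{i_0}^{p_{i_0}}$. After rescaling the other $y_i$ we have
$$y_i^{p_i}=z+\alpha_i(e-1)$$
for some $\alpha_i\in k$. Conjugating this equation by $h\in G$ gives
$\chi_i^{p_i}=\chi$ and $\alpha_i(\chi(h)-1)=0$.

It remains to check that $p_i$ and $p_j$ are coprime for $i\neq j$.
Write $g_i=x^{n_i}$ and $g_j=x^{n_j}$ with $x\in N$. Suppose a prime
$\ell$ divides $p_i$. Let $o$ be the order of $\chi_i(x)$, and let
$\nu$ be the $\ell$-adic valuation. The order of $\chi_i(x)^{n_i}$ is
divisible by $\ell$, and $\chi_i(x)^{n_j}=1$. Therefore
$$\nu(n_i)<\nu(o)\leq\nu(n_j).$$
If $\ell$ also divided $p_j$, we would likewise have
$\nu(n_j)<\nu(n_i)$. So the $p_i$ are pairwise coprime. We have found
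a datum $\DD$ for which the relations \eqref{E2.2.1} hold in $H$. By
conclusions (1) and (3), $B_G(\DD)$ maps onto $H$.

In both cases $H$ is a quotient of a listed Hopf algebra, which is a
domain of GK-dimension $d+1$. By Lemma \ref{lem1.3}(2),
$\GKdim H\geq d+1$. So the kernel is zero by (F2).
\end{proof}

\begin{theorem}
\label{thm5.1}
Let $H$ be a pointed Hopf domain, not necessarily affine, with
$1<\GKdim H<3$. Then $\GKdim H=2$, and $H$ is isomorphic to one of the
following.
\begin{enumerate}
\item[(1)]
A group algebra $kG$, with $G$ torsionfree and $\GKdim kG=2$.
\item[(2)]
The enveloping algebra of a $2$-dimensional Lie algebra.
\item[(3)]
An algebra in Theorem \ref{thm0.2}{\rm(2)--(4)}, with $G$ a nonzero
subgroup of $(\mathbb Q,+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=G(H)$. By (F1), $d=\GKdim kG$ is $0$, $1$ or $2$. If $d=0$,
then $G$ is locally finite and torsionfree, hence trivial, and (F5)
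gives (2). If $d\geq 1$, then \eqref{E0.2.1} holds and Theorem
\ref{thm0.2} applies. For $d=2$ it gives $H=kG$, since the other
algebras have GK-dimension three. For $d=1$ the group $G$ is abelian
by (F4), so it is torsionfree of rank one, and we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
By Theorem \ref{thm5.1}, $\GKdim H=2$. An affine Hopf domain of
GK-dimension two with $\Ext^1_H(k,k)\neq 0$ is one of (1)--(5)
\cite[Theorem 0.1]{GZ1}. An affine group algebra that is a domain of
GK-dimension two is as in (1) \cite[Proposition 1.5]{WZZ2}. So we may
assume that $H$ is as in Theorem \ref{thm5.1}(3) and that
$\Ext^1_H(k,k)=0$. The latter condition says that the augmentation
ideal equals its square, and this passes to Hopf quotients. The group
of grouplikes of an affine pointed Hopf algebra is finitely generated
\cite[Lemma 1.10]{WZZ2}, so $G=\langle x\rangle$ is infinite cyclic.

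Neither $kG$ nor $k[z]$ can be a Hopf quotient of $H$. But
$A_G(e,\chi)$ maps onto $kG$. The algebra $C_G(e,\chi,\tau)$ maps onto
$k[z]$ by $x\mapsto 1$ if $\chi$ is trivial, and otherwise onto $kG$
by
$$z\mapsto\tau(x)(1-\chi(x))^{-1}(e-1).$$
If all the $\alpha_i$ equal $\alpha$, then $B_G(\DD)$ maps onto $kG$
by $y_i\mapsto 0$ and $z\mapsto\alpha(1-e)$. Hence $H\cong B_G(\DD)$
with the $\alpha_i$ not all equal, and so $\chi$ is trivial.

Choose $x$ so that $e=x^M$ with $M>0$. The $p_i$ are pairwise coprime
divisors of $M$. Thus $J$ is finite and $M=mn$, where $m=\prod_ip_i$.
With $m_i=m/p_i$ we have $g_i=x^{m_in}$. Now $\chi_i(x)^{p_i}=1$,
while $\chi_i(x)^{m_in}$ has order $p_i$. So $\chi_i(x)$ has order
$p_i$, and $n$ is prime to $m$. By the Chinese remainder theorem there
is a root of unity $q$ of order $m$ with $\chi_i(x)=q^{m_i}$ for all
$i$. By Example \ref{ex2.4}(1), $H$ is as in (6).
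\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.3}]
Part (1) is immediate from Theorem \ref{thm0.2}. For (2), a noetherian
pointed Hopf algebra is affine \cite[Theorem 0.5(3)]{GZ2}, and an
affine one has finitely generated $G$ \cite[Lemma 1.10]{WZZ2}. Suppose
that $G$ is finitely generated. By (F1) it is polycyclic-by-finite, so
$kG$ is noetherian and every subgroup of $G$ is finitely generated. If
$H\cong B_G(\DD)$, then $N$ is cyclic, and $J$ is finite as in the
preceding proof. Thus $H$ is $kG$ or is a finite module, on both
sides, over an Ore extension of $kG$. Hence $H$ is noetherian.
\end{proof}

We finish with the isomorphism problem for the family $B_G(\DD)$.

\begin{proposition}
\label{pro5.2}
Let $B_G(\DD)$ and $B_{G'}(\DD')$ be as in Example \ref{ex2.2}. They
are isomorphic as Hopf algebras if and only if there are a group
isomorphism $\psi:G\to G'$, a bijection $i\mapsto i'$ from $J$ to
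$J'$, and scalars $c\neq 0$ and $c'$ such that
$$\psi(g_i)=g'_{i'},\qquad \chi_i=\chi'_{i'}\psi,\qquad
\alpha_i=c\alpha'_{i'}+c'\qquad\text{for all } i\in J.$$
\end{proposition}

\begin{proof}
We first find the weights of $H=B_G(\DD)$. The class of $z$ has
infinite height, so $e$ is the element of Proposition \ref{pro1.5}(1).
Case 2 of the proof of Theorem \ref{thm0.2} presents $H$ by a datum
with one generator for each weight other than $e$, and the generator
of weight $g_i$ is a multiple of $y_i$. By Lemma \ref{lem2.3} for that
datum, a generator of any further weight would lie outside the
subalgebra generated by $G$ and the $y_i$. This subalgebra is $H$, so
the weights are exactly $e$ and the $g_i$.

A Hopf algebra isomorphism therefore restricts to a group isomorphism
$\psi$ with $\psi(e)=e'$ and $\psi(g_i)=g'_{i'}$, for a bijection
$i\mapsto i'$. It preserves the eigenspaces used in Case 2, so it
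sends $y_i$ to $c_iy'_{i'}$ with $c_i\in k^\times$. Hence
$\chi_i=\chi'_{i'}\psi$ and $p_i=p'_{i'}$. By \eqref{E2.2.1}, the
image of $z$ is
$$c_i^{p_i}z'+(c_i^{p_i}\alpha'_{i'}-\alpha_i)(e'-1)$$
for every $i$. So $c=c_i^{p_i}$ and $c'=\alpha_i-c\alpha'_{i'}$ do not
depend on $i$. Conversely, given such data, choose $c_i$ with
$c_i^{p_i}=c$. The same formulas respect \eqref{E2.2.1} and the
coproducts, and they define an isomorphism.
\end{proof}

\end{document}
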